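\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\KS}{\mathsf{KSubG}}
\newcommand{\KSm}{\mathsf{KSubG}^-}
\newcommand{\SKS}{\mathsf{SKS}}
\newcommand{\sF}{\mathsf{sF}}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\QG}{\mathsf{G}}
\newcommand{\ba}{\mathbin{\mathbf a}}
\newcommand{\bb}{\mathbin{\mathbf b}}
\newcommand{\bai}[1]{\mathbin{\mathbf a_{#1}}}
\newcommand{\al}{\mathbin{\alpha}}
\newcommand{\be}{\mathbin{\beta}}
\newcommand{\es}[2]{\langle #1/#2\rangle}
\newcommand{\itp}[1]{\llbracket #1\rrbracket}
\newcommand{\val}{\operatorname{val}}
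\newcommand{\tm}{\operatorname{tm}}
\newcommand{\unk}{\mathord{?}}
\newcommand{\red}{\Rightarrow}
\newcommand{\wD}{\mathsf{w}{\downarrow}}
\newcommand{\wU}{\mathsf{w}{\uparrow}}
\newcommand{\cD}{\mathsf{c}{\downarrow}}
\newcommand{\cU}{\mathsf{c}{\uparrow}}
\newcommand{\rt}{\mathsf{t}}
\newcommand{\rf}{\mathsf{f}}
\newcommand{\An}[1]{{\wedge}_{#1}}
\newcommand{\Or}[1]{{\vee}_{#1}}

\begin{document}

\title{The Strength of Explicit and Guarded Substitutions in Subatomic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barrett, Guglielmi, Ralph and Stra\ss burger showed that a cut-free, strictly linear subatomic system with guarded substitutions p-simulates substitution Frege. We strengthen this theorem in two directions and prove matching upper bounds. First, guards are not needed for it: with explicit substitutions alone, the cut-free system is p-equivalent to substitution Frege. Second, guards reach further. We single out the \emph{local} proofs, which can be recognised in polynomial time, and show that cut-free local proofs are p-equivalent to the full quantified propositional calculus $\QG$. In both classes, cuts can be eliminated in polynomial time. Some restriction such as locality is necessary: with unrestricted guards every tautology has a polynomial-size proof, but recognising proofs is PSPACE-hard.
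\end{abstract}

\section{Introduction}

A proof becomes short by reusing its parts, and proof systems can be compared by what they allow to be reused. The cut reuses a lemma, extension reuses a formula, and substitution reuses a proof. Added to a Frege system, the last two give the p-equivalent systems $\EF$ and $\sF$~\cite{CR79,KP89}. Propositional quantifiers are a further mechanism. The resulting calculus $\QG$~\cite{KP90} p-simulates $\sF$, while the converse is neither known nor expected.

Deep inference makes it possible to study compression in the absence of cut~\cite{Str12,NS15}. Its subatomic version~\cite{AG18,BG22} treats atoms as binary connectives, which turns the structural rules into linear ones. Barrett, Guglielmi and Ralph~\cite{BGR25} also removed the unit equations. Their \emph{strictly linear} system p-simulates Frege systems with the help of explicit substitutions.

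The closest work to ours is that of Barrett, Guglielmi, Ralph and Stra\ss burger~\cite{BGRS25}. They add \emph{guarded substitutions}, which act only on marked occurrences of a variable, and call the resulting system $\KS$. Their main theorem is that its cut-free fragment $\KSm$ p-simulates $\sF$. They leave open whether explicit substitutions alone can simulate extension or substitution, and they give no upper bound on the strength of $\KSm$.

To ask for an upper bound, we must first look at what counts as a proof. The steps of a $\KS$ derivation can be checked in polynomial time. But a derivation is a proof only if its premise is interpreted as $1$, and a premise with guards can encode any quantified Boolean formula. We show that this test is PSPACE-hard, and that it is powerful enough to give every tautology a short proof. So a simulation by unrestricted $\KSm$ does not compare two proof systems in the sense of Cook and Reckhow, unless $\mathrm P=\mathrm{PSPACE}$.

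We therefore study two classes of proofs that can be recognised efficiently. \emph{Guard-free} proofs use no guarded substitutions. In \emph{local} proofs, the premise and the conclusion can be evaluated by a simple form of constant propagation. Neither class adds anything to the rules of~\cite{BGRS25}. Our results are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Proofs in $\KSm$ & Recognition & Strength\\
\hline
guard-free & polynomial time & p-equivalent to $\sF$\\
local & polynomial time & p-equivalent to $\QG$\\
all & PSPACE-hard & polynomially bounded\\
\hline
\end{tabular}
\end{center}
Each of the first two lines implies the main theorem of~\cite{BGRS25}, and the first also answers the question about explicit substitutions.

Several ingredients come from earlier work. We remove cuts with Berkowitz's pseudo-complements~\cite{Ber82}, following Atserias, Galesi and Pudl\'ak~\cite{AGP02}. This method has been used in deep inference~\cite{Jer09,BGGP16} and with extension variables~\cite{DD21}. The merge constructions, the use of two guards to superpose the two values of a variable, and the idea of collecting waste in a false disjunct are taken from~\cite{BGRS25}. Our linearisation serves the same purpose as the elimination of unit equations in~\cite{BGR25}, but it uses a different construction, which applies to shared terms with guards.

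The remaining sections proceed as follows.
\begin{itemize}
\item Section~\ref{sec:system} recalls $\KS$ and its interpretation.
\item Section~\ref{sec:terms} introduces reductions on shared terms, our tool for building derivations.
\item Section~\ref{sec:local} treats unrestricted proofs and defines local proofs.
\item Section~\ref{sec:main} recalls $\sF$ and $\QG$ and states the main theorem.
\item Section~\ref{sec:sim} gives the simulations.
\item Section~\ref{sec:end} discusses consequences and open questions.
\end{itemize}
Proofs not given in the text are in the appendix.

\section{A subatomic system with substitutions}\label{sec:system}

The definitions in this section are those of~\cite{BGRS25}.

\subsection{Formulae and derivations}

\emph{Formulae} are given by
\[
F::= v^R\mid 0\mid 1\mid F\al F\mid \es{F}{v}F\mid \es{c}{v}_pF .
\]
Here $v$ is a variable, $p$ is a \emph{guard}, the \emph{range} $R$ is a finite set of guards, $c$ is a unit ($0$ or $1$), and $\alpha$ is $\wedge$, $\vee$ or an atom $\mathbf a$. The formula $F\ba F'$ means $F$ if $a$ is false and $F'$ if $a$ is true.

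Write $F^S$ for $F$ with $S$ added to the range of each free variable. The \emph{explicit substitution} $\es Fy$ stands for the operation $[F/y]$, which replaces each free $y^S$ by $F^S$. The \emph{guarded substitution} $\es cy_p$ stands for replacing $y^S$ by $c$ whenever $p\in S$.

Let $\hat\wedge=\hat\vee=\wedge$, let $\check\wedge=\check\vee=\vee$, and let $\hat{\mathbf a}=\check{\mathbf a}=\mathbf a$. The rules of $\KS$ are
\begin{align*}
(x\mathbin{\hat\alpha}y)\be(z\al u)&\to(x\be z)\al(y\be u),\\
(x\al y)\be(z\mathbin{\hat\alpha}u)&\to(x\be z)\al(y\be u),\\
(x\be y)\al(z\be u)&\to(x\mathbin{\check\alpha}z)\be(y\al u),\\
(x\be y)\al(z\be u)&\to(x\al z)\be(y\mathbin{\check\alpha}u),
\end{align*}
together with \emph{switch} $x\wedge(y\vee z)\to(x\wedge y)\vee z$, \emph{mix} $x\wedge y\to x\vee y$, and associativity and commutativity of $\wedge$ and $\vee$. We use the last two silently. Every rule is a valid implication.

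The \emph{cut} is the rule $(x\ba y)\wedge(z\ba u)\to(x\wedge z)\ba(y\wedge u)$, and $\KSm$ is $\KS$ without it. From the four schemes we use only \emph{medial}, $(x\wedge y)\vee(z\wedge u)\to(x\vee z)\wedge(y\vee u)$, and
\begin{align}
(x\al y)\ba(z\al u)&\to(x\ba z)\al(y\ba u),\label{eq:in}\\
(x\ba y)\vee(z\ba u)&\to(x\vee z)\ba(y\vee u).\label{eq:out}
\end{align}
These belong to $\KSm$ for every $\alpha$.

Explicit substitutions are manipulated by three \emph{expansions}, each usable in both directions:
\begin{align}
\es Fx(D\al E)&\approx \es FxD\al\es FxE,\label{eq:e1}\\
\es Fx\es DyE&\approx\es{\es FxD}{y}\es FxE,\label{eq:e2}\\
\es FyD&\approx[F/y]D.\label{eq:e3}
\end{align}
In~\eqref{eq:e3}, $D$ contains no guarded substitution. Bound variables are kept distinct, so that no capture occurs. There are further expansions for guarded substitutions, which we never need.

\emph{Derivations} are built with the constructors of formulae and with vertical composition along a rule instance or an expansion. Call the application of one rule or expansion to a subformula a \emph{move}. Without guarded substitutions, derivations and sequences of moves are interconvertible in polynomial time. In one direction, perform the vertical compositions one at a time. In the other, join consecutive moves by $D\approx\es0zD\approx D$ with $z$ fresh.

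\subsection{Interpretation map}

\emph{Standard formulae} are built from units and literals $a,\bar a$ by $\wedge$ and $\vee$. To compute the \emph{interpretation} $\itp F$, first \emph{unfold} $F$ by carrying out its substitutions, innermost first. Then apply the following clauses.
\begin{itemize}
\item A unit is interpreted as itself. A variable has no interpretation.
\item $\itp{F\ba F'}$ is $0$, $a$, $\bar a$ or $1$ when $(\itp F,\itp{F'})$ is $(0,0)$, $(0,1)$, $(1,0)$ or $(1,1)$, respectively. Otherwise it is undefined.
\item $\itp{F\wedge F'}$ is $\itp F\wedge\itp{F'}$, simplified by $A\wedge1=1\wedge A=A$ and $0\wedge0=0$. It is undefined if either argument is. The clause for $\vee$ is dual.
\end{itemize}
A \emph{proof of $A$} is a derivation whose premise and conclusion have interpretations $1$ and $A$. Here a standard formula is identified with its simplification by the last clause, which makes no difference if it contains no units.

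\section{Shared terms and reductions}\label{sec:terms}

\subsection{Terms}

For each positive integer $j$, called a \emph{bit}, fix variables $w_j,\tilde w_j$ and guards $l_j,r_j$. As in~\cite{BGRS25}, put
\[
\nu_j=\es0{w_j}_{l_j}\es1{\tilde w_j}_{l_j}\es1{w_j}_{r_j}\es0{\tilde w_j}_{r_j}.
\]
We write $\nu$ for the sequence of the $\nu_j$ over all bits in use.

\begin{definition}
\emph{Terms} are built from \emph{leaves} (units, variables and literals) by the binary connectives and by a unary operator $X\mapsto X^p$ for each guard $p$. Terms are stored as directed acyclic graphs, and the \emph{size} of a term is its number of distinct subterms.

A formula $F$ without guarded substitutions determines a term $\tm F$. The variable $v^{\{p_1,\dots,p_k\}}$ becomes $v^{p_1\cdots p_k}$, units and connectives are kept, and $\tm(\es FyD)$ is $\tm D$ with $\tm F$ in place of $y$.
\end{definition}

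The term $\tm F$ can be computed in polynomial time, and pushing its guards to the leaves gives the unfolding of $F$. Literals as leaves are only an auxiliary device, and do not occur in $\tm F$.

A term is \emph{Boolean} if it has no atomic connectives and its variables are among the $w_j,\tilde w_j$. Its \emph{dual} $\bar X$ exchanges $\wedge$ with $\vee$, $0$ with $1$, $a$ with $\bar a$, and $w_j$ with $\tilde w_j$, and keeps the guards. A Boolean term is \emph{plain} if it has no guards and no variables.

\begin{definition}\label{def:star}
Let $B$ be a quantified Boolean formula in which no variable is quantified again within its own scope. Some of its free variables are designated as atoms, and every other variable $x$ is assigned its own bit. The Boolean term $B^*$ is defined by $a^*=a$, $x^*=w_x$, $(\neg B)^*=\overline{B^*}$, by keeping units, $\wedge$ and $\vee$, and by
\begin{align*}
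(\forall xB)^*&=(B^*)^{l_x}\wedge(B^*)^{r_x},\\
(\exists xB)^*&=(B^*)^{l_x}\vee(B^*)^{r_x}.
\end{align*}
\end{definition}
Because subterms are shared, $B^*$ has linear size.

\begin{definition}
The \emph{profile} of a term is the set of pairs $(j,R)$ such that, on some path from the root to a leaf $w_j$ or $\tilde w_j$, the set of guards met from $\{l_j,r_j\}$ is exactly $R$. The term is \emph{regular} if each such $R$ is a singleton.
\end{definition}

\begin{definition}\label{def:val}
Let $\mathbb B$ consist of $0$, $1$, all $w_j,\tilde w_j$, and a symbol $\unk$ for an unknown unit. The \emph{value} $\val X$ of a term is an element of $\mathbb B$ or a standard formula.
\begin{itemize}
\item Units and the variables $w_j,\tilde w_j$ are their own values. A literal leaf has value $\unk$.
\item The guard $l_j$ changes the values $w_j,\tilde w_j$ to $0,1$, and $r_j$ changes them to $1,0$. In all other cases $\val X^p=\val X$.
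\item On values in $\mathbb B$, conjunction is given by $1\wedge d=d$, $0\wedge d=0$, $d\wedge d=d$, $w_j\wedge\tilde w_j=0$ and symmetry. The remaining cases give $\unk$. Disjunction is dual.
\item On values that are both standard formulae, all connectives act as in the interpretation map.
\end{itemize}
If no clause applies, the value is undefined.
\end{definition}

A Boolean term always has a value in $\mathbb B$. Induction on terms gives the following.
\begin{itemize}
\item[(V)] If the value of a Boolean term is not $\unk$, it is unchanged when literal leaves are replaced by terms with values in $\mathbb B$.
\end{itemize}

\subsection{Reductions}

A \emph{context} $C$ is a term with one or more occurrences of a hole $h$, and $C\{X\}$ fills all of them with $X$. A \emph{step} is $C\{L\}\to C\{R\}$, where $L\to R$ is an instance of a rule. A \emph{reduction} $X\red Y$ is a sequence of steps. Its size is the total size of its terms and contexts. It is \emph{regular}, or \emph{plain}, if all its terms are.

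\begin{definition}
The \emph{linear} rules are the rules of $\KSm$ and the following \emph{guard equations}, used in either direction:
\[
(X\al Y)^p=X^p\al Y^p,\qquad X^{pq}=X^{qp},\qquad U^p=U,
\]
where $U$ contains no variables. The \emph{monotone} rules act on Boolean terms. They are the linear rules together with
\[
\begin{array}{ll@{\qquad}ll}
\wD&X\to X\vee Y,&\wU&X\wedge Y\to X,\\
\cD&X\vee X\to X,&\cU&X\to X\wedge X,\\
\rt&X\to X\wedge P,&\rf&X\vee Z\to X,
\end{array}
\]
where $\val P=1$ and $\val Z=0$. The \emph{classical} rules are the monotone rules together with \emph{identity} $X\to X\wedge(a\vee\bar a)$ and \emph{literal cut} $X\vee(a\wedge\bar a)\to X$.
\end{definition}

Linear steps do not change the profile.

\begin{convention}
Whenever we assert that a reduction or derivation exists, we mean that it can be constructed in time polynomial in the given data.
\end{convention}

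Induction on a term may take exponential time, because a subterm can have exponentially many occurrences. The next lemma avoids this. We call its use \emph{shared induction}.

\begin{lemma}\label{lem:share}
For $1\le i\le m$, let $X_i,Y_i$ be terms, and let $K_i$ be a term that may contain holes $h_1,\dots,h_{i-1}$. Given reductions
\[
X_i\red K_i\{X_1,\dots,X_{i-1}\},\quad K_i\{Y_1,\dots,Y_{i-1}\}\red Y_i
\]
for all $i$, there is a reduction $X_m\red Y_m$ using the same rules.
\end{lemma}

\begin{lemma}\label{lem:real}
Given a linear reduction $X\red Y$ without literal leaves, there is a $\KSm$ derivation without guarded substitutions from a formula $F$ to a formula $F'$, where $\tm F=X$ and $\tm F'=Y$.
\end{lemma}

\subsection{Merge}

If $\theta$ maps leaves, including units, to terms, then $X[\theta]$ is the result of applying it to all leaves of $X$. We define $\theta\wedge\theta'$ and $\theta\vee\theta'$ pointwise. For a Boolean context $C$, obtain $C^\wedge$ by deleting the subterms without a hole and changing every remaining binary connective to $\wedge$. The guards above holes are kept. Define $C^\vee$ in the same way with $\vee$.

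\begin{lemma}\label{lem:merge}
Let all terms and contexts be Boolean.
\begin{enumerate}
\item[(a)] There are linear reductions $X[\theta]\vee X[\theta']\red X[\theta\vee\theta']$ and $X[\theta\wedge\theta']\red X[\theta]\wedge X[\theta']$.
\item[(b)] There are linear reductions $C^\wedge\{U\}\wedge C\{X\}\red C\{U\wedge X\}$ and $C\{X\vee U\}\red C\{X\}\vee C^\vee\{U\}$.
\item[(c)] Suppose we have monotone reductions $U\red U^p\red U$ for each guard $p$ of $C$, as we do when $U$ has no variables. Then there are monotone reductions $U\wedge C\{X\}\red C\{U\wedge X\}$ and $C\{X\vee U\}\red C\{X\}\vee U$.
\end{enumerate}
\end{lemma}

\section{From subatomic proofs to checkable proofs}\label{sec:local}

The first part of the next theorem is in essence Phases II and III of~\cite{BGRS25}, applied without a Frege proof as input.

\begin{theorem}\label{thm:all}
Given any tautology $A$, a $\KSm$ proof of $A$ can be constructed in time polynomial in the size of $A$. Deciding whether a $\KSm$ derivation is a proof is PSPACE-hard.
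\end{theorem}

In these proofs, all the work is hidden in the claim that the premise has interpretation $1$. We now require that such claims be evident.

\begin{definition}
A proof is \emph{guard-free} if it contains no guarded substitution. A \emph{local proof of $A$} is a derivation $\nu\Phi$ such that
\begin{itemize}
\item $\Phi$ contains no guarded substitution, and
\item the terms of the premise and of the conclusion of $\Phi$ are regular, and have values $1$ and $A$ respectively.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:local}
Every local proof of $A$ is a proof of $A$. Every guard-free proof is local, with $\nu$ empty. Given a derivation and a formula $A$, one can decide in polynomial time whether it is a local proof of $A$, and whether it is a guard-free proof of $A$.
\end{proposition}

We regard $A$ as part of any proof of $A$.

\section{Substitution Frege and quantified Frege}\label{sec:main}

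A system \emph{p-simulates} another if proofs in the second can be translated in polynomial time into proofs of the same tautologies in the first. The system $\sF$ is a Frege system with the rule that infers any substitution instance of a line. The system $\EF$ is a Frege system with extension axioms $e\leftrightarrow F$, where $e$ is fresh.

The system $\QG$ is the sequent calculus, with cut, for quantified Boolean formulae. Its right quantifier rules are
\[
\frac{\Gamma\vdash\Delta,B[F/x]}{\Gamma\vdash\Delta,\exists xB}
\qquad\qquad
\frac{\Gamma\vdash\Delta,B[b/x]}{\Gamma\vdash\Delta,\forall xB}
\]
and its left rules are dual. Here $F$ is quantifier-free, and the \emph{eigenvariable} $b$ does not occur in the lower sequent. Free and bound variables are of different sorts. No variable is quantified again within its scope, which can be arranged by naming bound variables after their quantifier rank. We use $\QG$ to prove quantifier-free tautologies.

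We rely on three known facts.
\begin{itemize}
\item[(F1)] $\sF$ and $\EF$ are p-equivalent~\cite{CR79,KP89}.
\item[(F2)] A $\QG$ proof can be converted in polynomial time into a tree-like one in free variable normal form~\cite[Ch.~VII]{CN10}. This means that the variables of the end-sequent are never eigenvariables, and that every other free variable is the eigenvariable of exactly one inference and occurs only above it.
\item[(F3)] If a standard formula $F$ implies $F'$, then $F$ can be rewritten to $F'$ in $\SKS$~\cite{Bru04}. The rules of $\SKS$ are switch, medial, $1\to a\vee\bar a$, $0\to a$, $a\vee a\to a$, the duals of these, and the equations for associativity, commutativity and units.
\end{itemize}

\begin{theorem}[Main theorem]\label{thm:main}\leavevmode
\begin{enumerate}
\item Guard-free $\KSm$ proofs, guard-free $\KS$ proofs and $\sF$ are p-equivalent.
\item Local $\KSm$ proofs, local $\KS$ proofs and $\QG$ are p-equivalent.
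\end{enumerate}
\end{theorem}

\section{The p-simulations}\label{sec:sim}

We simulate $\EF$ and $\QG$ together, in three phases. Phase I turns the given proof into a classical reduction, Phase II makes the reduction monotone, and Phase III makes it linear. Fix a tautology $A$ with atoms among $a_1,\dots,a_n$, where $n\ge1$. Put
\[
I=\bigwedge_{i=1}^n(a_i\vee\bar a_i),\qquad J=\bigvee_{i=1}^n(a_i\wedge\bar a_i).
\]
Only literals of these atoms will occur.

\subsection{Phase I: Quantifiers as guards}

Call a reduction \emph{tidy} if the profile of each of its terms is contained in the union of the profiles of its first and last terms.

\begin{lemma}\label{lem:class}
There are tidy classical reductions of the following forms. They are plain if their endpoints are.
\begin{enumerate}
\item[(a)] $1\red X\vee\bar X$ and $X\wedge\bar X\red0$, for any Boolean term $X$.
\item[(b)] $F\theta\red F'\theta$, where $F\to F'$ is a fixed valid implication, and $\theta$ replaces atoms by Boolean terms and negated atoms by their duals.
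\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:quant}
Let $x$ be a variable that is assigned a bit and is not quantified in $B$.
\begin{enumerate}
\item[(a)] There are tidy monotone reductions in both directions between $(B^*)^{l_x}$ and $B[0/x]^*$, and between $(B^*)^{r_x}$ and $B[1/x]^*$.
\item[(b)] If $F$ is quantifier-free, and neither $x$ nor any variable quantified in $B$ occurs in $F$, then there is a tidy classical reduction $B[F/x]^*\red(\exists xB)^*$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:one}
An $\EF$ proof of $A$ yields a plain classical reduction $1\red A$. A $\QG$ proof of $A$ yields a regular classical reduction $1\red A$.
\end{proposition}

\subsection{Phase II: Thresholds}

In this phase and the next, a construction is called \emph{conservative} if it sends regular reductions to regular ones and plain reductions to plain ones.

\begin{construction}\label{con:thr}
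Let $T_{0,k}$ be $1$ for $k\le0$ and $0$ for $k>0$. Put
\[
T_{j,k}=T_{j-1,k}\vee(T_{j-1,k-1}\wedge a_j),\qquad T_k=T_{n,k}.
\]
Let $M_{k,i}$ be $T_k$ with $0$ in place of $a_i$.
\end{construction}

The term $T_k$ has size $O(n^2)$ and says that at least $k$ atoms are true. When exactly $k$ are true, $M_{k,i}$ is equivalent to $\bar a_i$. Running one copy of the reduction for each $k$, with $M_{k,i}$ for $\bar a_i$, removes all literal cuts.

\begin{proposition}\label{prop:two}
A classical reduction $1\red A$ can be converted conservatively into a monotone reduction $I\red A$.
\end{proposition}

\subsection{Phase III: Linearisation}

We remove the six non-linear rules in pairs. Put $\An0(U)=U$ and $\An{k+1}(U)=\An k(U)\wedge\An k(U)$, and define $\Or k$ dually. These operations add at most $k$ to the size. Let $\pi$ send each leaf $v$ to $v\wedge1$.

For contraction and cocontraction, each leaf starts as a conjunction of $2^N$ copies of itself. Each step then trades one level of conjunctions for one level of disjunctions.

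\begin{lemma}\label{lem:contr}
A monotone reduction $X\red Y$ with $N$ steps can be converted conservatively into a monotone reduction $X[\An N]\red Y[\Or N]$ without $\cD$ and $\cU$.
\end{lemma}

For the weakenings, we attach a single $1$ to each leaf. This suffices to turn any unwanted term into a false disjunct.

\begin{lemma}\label{lem:weak}
A monotone reduction $X\red Y$ without $\cD$ and $\cU$ can be converted conservatively into a reduction $X\red Y[\pi]$ that uses only $\rt$, $\rf$ and linear rules.
\end{lemma}

Finally, what $\rt$ introduces can be fetched from the premise, and what $\rf$ discards can be carried to the conclusion.

\begin{lemma}\label{lem:units}
A reduction $X\red Y$ of Boolean terms that uses only $\rt$, $\rf$ and linear rules can be converted conservatively into a linear reduction $P\wedge X\red Y\vee Z$ of Boolean terms, with $\val P=1$ and $\val Z=0$. Either of $P$ and $Z$ may be absent.
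\end{lemma}

\subsection{Putting the phases together}

\begin{theorem}\label{thm:lower}
Guard-free $\KSm$ proofs p-simulate $\EF$, and local $\KSm$ proofs p-simulate $\QG$.
\end{theorem}

\begin{proof}
The three phases give a linear reduction
\[
P\wedge I[\An N]\red A[\Or N][\pi]\vee Z,\qquad\val P=1,\ \val Z=0 .
\]
It is plain for $\EF$ and regular for $\QG$. Put $\bot=0\wedge1$ and $\top=0\vee1$, so that $\bot\to\top$ is a mix. Throughout the reduction, replace $a_i$ by $\bot\bai i\top$ and $\bar a_i$ by $\top\bai i\bot$. All steps remain linear. We now extend the reduction at both ends.

At the top, let $P_0$ be $P$ with each of $a_i,\bar a_i$ replaced by $\bot\bai i\bot$. It reduces to the instance of $P$ by mixes, and $\val P_0=1$ by (V). Let $I_0$ be the conjunction of the terms
\[
(\An N(\bot)\vee\An N(\top))\bai i(\An N(\top)\vee\An N(\bot)),
\]
each of which has value $1$. One step of~\eqref{eq:in} with $\alpha=\vee$, followed by $N$ shared steps with $\alpha=\wedge$ on each side, takes this term to
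\[
\An N(\bot\bai i\top)\vee\An N(\top\bai i\bot).
\]
So we may start from $P_0\wedge I_0$, which has value $1$.

At the bottom, mixes take the instance of $Z$ to the term $Z_1$ obtained from $Z$ by replacing each of $a_i,\bar a_i$ with $\top\bai i\top$. By (V), $\val Z_1=0$. Each leaf $v$ of $A$ has become the instance of $\Or N(v\wedge1)$. For a unit $v$, this has value $v$. For $v=a_i$, Lemma~\ref{lem:merge}(a), instantiated as above, and $N$ shared steps of~\eqref{eq:out} give
\[
\Or N((\bot\bai i\top)\wedge1)\red(\Or N(\bot)\bai i\Or N(\top))\wedge\Or N(1).
\]
The right side has value $a_i$. The case $v=\bar a_i$ is symmetric. Hence the last term has value $A$.

The extensions introduce no guards and do not change the profile. Let $\Phi$ be the derivation given by Lemma~\ref{lem:real}. In the regular case, $\nu\Phi$ is a local proof of $A$. In the plain case, $\Phi$ is a guard-free proof of $A$.
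\end{proof}

For the converse, we read a term as a circuit whose guards are gates that fix an input. Such circuits can be defined in $\QG$.

\begin{theorem}\label{thm:upper}
$\EF$ p-simulates guard-free $\KS$ proofs, and $\QG$ p-simulates local $\KS$ proofs.
\end{theorem}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:lower} and~\ref{thm:upper} and (F1).

\section{What do guards add?}\label{sec:end}

Theorem~\ref{thm:main} separates the roles of the two kinds of substitution. Explicit substitutions account for both cut and extension, and local guards account for quantifiers. Composing the simulations gives the following.

\begin{corollary}
Cuts can be eliminated in polynomial time from guard-free proofs and from local proofs, preserving the class and the tautology proved. Local proofs can be converted into guard-free proofs in polynomial time if and only if $\sF$ p-simulates $\QG$.
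\end{corollary}

The introduction of~\cite{BGRS25} describes the related system of~\cite{BGR25} as p-equivalent to $\SKS$. For the guard-free fragment of $\KS$, our theorem shows that such an equivalence would make Frege and extended Frege p-equivalent.

Two limits should be noted. First, locality is one way to make proofs checkable, and the upper bound by $\QG$ is proved for this class only. Any larger class still p-simulates $\QG$. Second, we use explicit substitutions both to introduce and to remove abbreviations. We therefore do not settle whether the ordinary cut-free calculi with extension or substitution of~\cite{Str12,NS15} p-simulate $\EF$.

It would also be interesting to find restrictions on guards that match the fragments $\QG_i$, and to compare them with the description of those fragments by implicit proofs~\cite{PT26}.

\appendix

\subsection{Proofs for Section~\ref{sec:terms}}

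A reduction can be run inside a context. This keeps the number of steps, and adds at most the size of the context to each term and context of the reduction.

\begin{proof}[Proof of Lemma~\ref{lem:share}]
Put $H_m=h_m$, and let $H_{i-1}$ be $H_i$ with $K_i$ in place of $h_i$. The holes of $H_i$ are among $h_1,\dots,h_i$, and its size is at most $1$ plus the total size of the $K_j$. Running the given reductions at all occurrences of $h_i$ gives
\[
H_i\{\vec X\}\red H_{i-1}\{\vec X\},\qquad H_{i-1}\{\vec Y\}\red H_i\{\vec Y\}.
\]
Since $H_0$ has no holes, these compose to $X_m\red H_0\red Y_m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
By shared induction on $U$, the equation $U^p=U$ follows from the other two guard equations and its instances for units. So assume it is used only for units.

Take a fresh variable $y_u$ for every subterm $u$ of a term in the reduction. Define $d_u=u$ for a leaf, $d_{u\al v}=y_u\al y_v$, and $d_{u^p}=y_u^{\{p\}}$. Let $\Pi$ list the substitutions $\es{d_u}{y_u}$, with subterms first. Then $\tm(\Pi y_u)=u$.

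In a formula $\es dyD$ we may \emph{open} an occurrence $y^S$, replacing it by $d^S$, or conversely \emph{close} it. Indeed, if $D'$ is the result then $[d/y]D=[d/y]D'$, so two moves of type~\eqref{eq:e3} suffice. Below, $d$ always has at most two leaves, so the intermediate formulae have polynomial size.

Consider a step $C\{L\}\to C\{R\}$. Take a fresh variable $z_u$ for each subterm $u$ of $C$ that contains the hole. Let $\Pi_C$ define these variables, except $z_h$, in the manner of $\Pi$, using $y_v$ for subterms $v$ without a hole. We claim that expansions connect
\[
\Pi\,\es{y_L}{z_h}\,\Pi_C\,z_C\qquad\text{with}\qquad\Pi\,y_{C\{L\}} .
\]
First carry out $\es{y_L}{z_h}$. The first remaining substitution of $\Pi_C$ is then $\es{d_{u\{L\}}}{z_u}$ for some $u$. Close its body to $y_{u\{L\}}$, carry it out, and repeat until $\Pi_C$ is exhausted. This proves the claim, which also holds for $R$.

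As expansions are invertible, it remains to pass from $y_L$ to $y_R$ inside $\es{\cdot}{z_h}$. For a rule of $\KSm$, open $y_L$ until the left side of the rule is visible, apply the rule, and close the result to $y_R$. For a guard equation, both sides open to the same formula. This formula is $y_u^{\{p\}}\al y_v^{\{p\}}$ for the first equation, $y_u^{\{p,q\}}$ for the second, and the unit for the third.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
All parts are shared inductions, on $X$ in (a) and on $C$ in (b) and (c). In (a) and (b), a guard is handled by the first guard equation.

For (a), the binary case needs
\begin{align*}
(U\al V)\vee(U'\al V')&\red(U\vee U')\al(V\vee V'),\\
(U\wedge U')\al(V\wedge V')&\red(U\al V)\wedge(U'\al V').
\end{align*}
Each is a medial or a rearrangement.

For (b), it needs
\begin{align*}
(P\wedge P')\wedge(U\al V)&\red(P\wedge U)\al(P'\wedge V),\\
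(U\vee Z)\al(V\vee Z')&\red(U\al V)\vee(Z\vee Z').
\end{align*}
Each takes at most two switches. If one argument has no hole, omit the corresponding $P$ or $Z$.

For (c), shared induction gives $U\red C^\wedge\{U\}$ and $C^\vee\{U\}\red U$, using $\cU$ and $\cD$ at binary connectives and the hypothesis at guards. Now apply (b).
\end{proof}

\subsection{Proofs for Section~\ref{sec:local}}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $A$ have atoms $a_1,\dots,a_n$. Obtain $A'$ by replacing $a_j,\bar a_j$ with $w_j,\tilde w_j$. Put $D_j(U)=U^{l_j}\bai jU^{r_j}$ and $E=D_1\cdots D_n$.

The term $E(A')$ has linear size. Under $\nu$, it unfolds to a complete decision tree whose leaves are the instances of $A$ under all assignments. Each leaf has interpretation $1$, and therefore so does the tree.

The guard equations and~\eqref{eq:in} give
\begin{equation}\label{eq:push}
D_j(U\al V)\red D_j(U)\al D_j(V)
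\end{equation}
for every $\alpha$. Hence $E(U\al V)\red E(U)\al E(V)$, and so $E(A')$ reduces to $A'$ with each leaf $v$ replaced by $E(v)$.

If $v$ is a unit, then $E(v)$ is interpreted as $v$. If $v$ is $w_j$ or $\tilde w_j$, put $V=D_{j+1}\cdots D_n(v)$. By~\eqref{eq:push} with $\alpha=\mathbf a_j$,
\[
E(v)\red D_1\cdots D_{j-1}(V^{l_j})\bai jD_1\cdots D_{j-1}(V^{r_j}).
\]
Under $\nu$, for $v=w_j$, all leaves on the left of $\mathbf a_j$ become $0$ and all leaves on its right become $1$. The interpretation is thus $a_j$. For $v=\tilde w_j$ it is $\bar a_j$. Apply Lemma~\ref{lem:real} and prefix $\nu$ to obtain a proof of $A$.

For hardness, let $B$ be a closed quantified Boolean formula. Construct $F$ with $\tm F=B^*$, as in the proof of Lemma~\ref{lem:real}. Then $\nu F$ unfolds to the full expansion of the quantifiers of $B$. So the derivation consisting of this one formula is a proof exactly when $B$ is true, and this is PSPACE-hard to decide~\cite{SM73}.
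\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $U$ be a term without literal leaves whose value is defined, and let $s$ assign a unit $s_j$ to each bit. Obtain $U_s$ as follows. Give each occurrence of $w_j$ or $\tilde w_j$ the unit prescribed by the nearest guard $l_j$ or $r_j$ above it. If there is no such guard, give it $s_j$ or its complement, respectively. Then erase the guards.

Induction on $U$, for all $s$ at once, shows that $\itp{U_s}$ is
\begin{itemize}
\item $\val U$, if that is a standard formula;
\item $s_j$ or its complement, if $\val U$ is $w_j$ or $\tilde w_j$;
\item some unit, if $\val U=\unk$.
\end{itemize}
If $U=\tm F$ is regular, then $U_s$ is the unfolding of $\nu F$. So local proofs are proofs.

The terms of the premise and conclusion of a guard-free proof contain no variables, since they have interpretations. They are therefore regular, and their values are their interpretations.

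Profiles and values are computed bottom-up in polynomial time, with standard formulae stored as graphs. Each rule instance and expansion is also checked in polynomial time.
\end{proof}

\subsection{Proofs for Phase I}

\begin{proof}[Proof of Lemma~\ref{lem:class}]
(a) We use shared induction. For a leaf $v$, obtain $1\red v\vee\bar v$ by $\rt$ or identity, followed by $\wU$. At a guard, use $1\to1^p$ and $(U\vee\bar U)^p\to U^p\vee\bar U^p$. At a binary connective, use $1\to1\wedge1$ and
\[
(U\vee\bar U)\wedge(V\vee\bar V)\red(U\al V)\vee\overline{U\al V},
\]
which takes two switches. Each variable is introduced under the same guards as in $X$, so the reduction is tidy. The second reduction is dual.

(b) Take a fixed derivation from (F3), replace atoms occurring in neither $F$ nor $F'$ by $0$, and apply $\theta$. Identities and cuts are provided by (a). Every other rule takes a constant number of monotone steps. For example, $0\red0\vee X\red X$ by $\wD$ and $\rf$. Variables occur only within copies of the substituted terms, their duals, or the reductions from (a). These all sit in contexts without guards, which gives tidiness.
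\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quant}]
(a) If $\val U=\val V\ne\unk$, then $\val(\bar U\vee V)=1$ and $\val(U\wedge\bar U)=0$. So $\rt$, switch and $\rf$ give
\[
U\red U\wedge(\bar U\vee V)\red(U\wedge\bar U)\vee V\red V .
\]
Let $p$ be $l_x$ or $r_x$. The reduction above connects $w_x^p$ and $\tilde w_x^p$ with the appropriate units, in both directions. For $y\ne x$, it connects $w_y^p$ with $w_y$, and $\tilde w_y^p$ with $\tilde w_y$. Units and literals are covered by the third guard equation.

Now use shared induction on $B^*$. The guard $p$ passes through binary connectives by the first guard equation, and through other guards by the second. Every variable keeps the guards of its own bit until it is replaced by a unit, so the reductions are tidy.

(b) By (a), it suffices to reach $B[0/x]^*\vee B[1/x]^*$. If $x$ does not occur in $B$, this is one step $\wD$. Otherwise put $U=F^*$ and write $B[F/x]^*=D\{U,\bar U\}$. The two holes of $D$ mark the occurrences of $w_x$ and of $\tilde w_x$ in $B^*$.

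The guards of $D$ belong to variables that do not occur in $F$. So by (a), Lemma~\ref{lem:merge}(c) applies to $U$ and to $\bar U$. With Lemma~\ref{lem:class}, it gives
\begin{align*}
U\wedge D\{U,\bar U\}&\red D\{U,U\wedge\bar U\}\red D\{1,0\},\\
\bar U\wedge D\{U,\bar U\}&\red D\{\bar U\wedge U,\bar U\}\red D\{0,1\}.
\end{align*}
If the relevant hole is absent, use $\wU$ for the first part. The right sides are $B[1/x]^*$ and $B[0/x]^*$. Conclude by Lemma~\ref{lem:class}(b), applied to $d\to(u\wedge d)\vee(\bar u\wedge d)$.

No copy of $U$ or $\bar U$ is ever placed under a guard of one of its bits, so the reduction is tidy.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
\emph{Extended Frege.} Replace by $0$ every variable that is neither an atom of $A$ nor an extension variable. Translate negation by duality, and each extension variable by the translation of its definition. The lines become plain terms $X_1,\dots,X_m=A$ of polynomial size.

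Each logical or extension axiom is now an instance of a fixed tautology. Each inference is an instance of a fixed valid implication. So Lemma~\ref{lem:class}(b), with $\cU$ and $\wU$, gives
\[
1\wedge X_1\wedge\dots\wedge X_{i-1}\red1\wedge X_1\wedge\dots\wedge X_i .
\]
Compose these reductions and finish with $\wU$.

\emph{The system $\QG$.} Put the proof in the form of (F2), and designate the atoms of $A$ as atoms in Definition~\ref{def:star}. For a sequent $\Sigma=(\Gamma\vdash\Delta)$, let $\Sigma^*$ be the disjunction of $0$, the terms $(\neg B)^*$ for $B\in\Gamma$, and the terms $B^*$ for $B\in\Delta$.

We build $1\red\Sigma^*$ by induction on the proof tree. Axioms, structural rules, propositional rules and cut follow from Lemma~\ref{lem:class}(b). A rule with two premises begins with $1\to1\wedge1$. The rules $\exists$-right and $\forall$-left follow from Lemma~\ref{lem:quant}(b).

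For $\forall$-right, and likewise for $\exists$-left, let the upper sequent translate to $Y=S\vee B[b/x]^*$, where $b$ occurs in neither $S$ nor $B$. Then
\begin{align*}
1&\red1^{l_b}\wedge1^{r_b}\red Y^{l_b}\wedge Y^{r_b}\\
&\red(S\vee B[0/x]^*)\wedge(S\vee B[1/x]^*)\\
&\red S\vee(B[0/x]^*\wedge B[1/x]^*)\red S\vee(\forall xB)^* .
\end{align*}
The second reduction runs $1\red Y$ \emph{once}, in the context $h^{l_b}\wedge h^{r_b}$. The last three use Lemmas~\ref{lem:quant}(a) and~\ref{lem:class}(b).

Each inference thus adds polynomially many steps of polynomial size. Each inference below it enlarges the context of those steps by at most a polynomial amount. The total size is therefore polynomial.

For regularity, let $e(\Sigma)$ be the set of eigenvariables of the inferences below $\Sigma$. We claim that, in the profile of any term of $1\red\Sigma^*$, a pair $(j,R)$ has $R=\emptyset$ if $j\in e(\Sigma)$, and has $|R|=1$ otherwise. This holds for $\Sigma^*$ itself, by (F2) and the convention on bound variables. It then holds for the steps added at an inference, by tidiness. At an eigenvariable inference we have $b\notin e(\Sigma)$, and the context $h^{l_b}\wedge h^{r_b}$ changes $(b,\emptyset)$ into $(b,\{l_b\})$ and $(b,\{r_b\})$. This proves the claim.

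At the root, $e(\Sigma)$ is empty and $\Sigma^*=0\vee A$, which reduces to $A$.
\end{proof}

\subsection{Proofs for Phase II}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
\emph{Collecting identities and cuts.} Replace each term $X$ of the reduction by $(I\wedge X)\vee J$. Monotone steps remain steps. By $\cU$, Lemma~\ref{lem:merge}(c) and $\wU$, an identity becomes
\[
I\wedge C\{U\}\red I\wedge C\{I\wedge U\}\red I\wedge C\{U\wedge(a_i\vee\bar a_i)\}.
\]
By $\wD$ and Lemma~\ref{lem:merge}(c), a literal cut becomes
\[
C\{U\vee(a_i\wedge\bar a_i)\}\red C\{U\vee J\}\red C\{U\}\vee J,
\]
and the new $J$ is absorbed by switch and $\cD$. We obtain a monotone reduction
\begin{equation}\label{eq:IJ}
I\red A\vee J .
\end{equation}

\emph{Threshold reductions.} For $0\le k\le n$ and $1\le i\le n$, there are monotone reductions
\begin{align}
T_k&\red a_i\vee M_{k,i},\label{eq:t1}\\
a_i\wedge M_{k,i}&\red T_{k+1}.\label{eq:t2}
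\end{align}
For~\eqref{eq:t1}, write $T_k=C\{a_i\}$, where the hole marks all occurrences of $a_i$. Then $C\{a_i\}\red C\{0\vee a_i\}\red C\{0\}\vee a_i$.

For~\eqref{eq:t2}, note that $T_k$ is built from the terms $T_{i,m}$, for $k-n+i\le m\le k$, and the atoms $a_{i+1},\dots,a_n$. The term $T_{k+1}$ is built in exactly the same way from the terms $T_{i,m+1}$. By $\rf$, $\rt$ and $\wD$,
\begin{align*}
T_{i,m}[0/a_i]&=T_{i-1,m}\vee(T_{i-1,m-1}\wedge0)\\
&\red T_{i-1,m+1}\vee(T_{i-1,m}\wedge1)\\
&=T_{i,m+1}[1/a_i].
\end{align*}
Doing this for each $m$ gives $M_{k,i}\red C'\{1\}$, where $C'$ is the context with $T_{k+1}=C'\{a_i\}$. Finally, $a_i\wedge C'\{1\}\red C'\{a_i\wedge1\}\red T_{k+1}$.

\emph{One threshold.} In~\eqref{eq:IJ}, replace every $\bar a_i$ by $M_{k,i}$. By (V), and since $M_{k,i}$ has no variables, the result is a monotone reduction $I_k\red A_k\vee J_k$. We have $T_k\red I_k$ by~\eqref{eq:t1} and $\cU$, and $J_k\red T_{k+1}$ by~\eqref{eq:t2} and $\cD$. Hence
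\[
T_k\red A_k\vee T_{k+1}.
\]

It remains to restore the negative literals in $A_k$. By $\wU$, switch and~\eqref{eq:t2}, we have $I\wedge M_{k,i}\red\bar a_i\vee T_{k+1}$. So for any context $C$, Lemma~\ref{lem:merge}(c) gives
\begin{align*}
I\wedge C\{M_{k,i}\}&\red I\wedge C\{\bar a_i\vee T_{k+1}\}\\
&\red(I\wedge C\{\bar a_i\})\vee T_{k+1}.
\end{align*}
Apply this, for each $i$ in turn, at the positions of $\bar a_i$ in $A$, and contract the copies of $T_{k+1}$. This gives $I\wedge A_k\red A\vee T_{k+1}$. With $\cU$, switch and $\cD$, we conclude that
\[
(I\wedge T_k)\vee A\red(I\wedge T_{k+1})\vee A .
\]

\emph{All thresholds.} Induction on $j$ shows that $\val T_{j,0}=1$, and that $\val T_{j,k}=0$ for $k>j$. Therefore
\[
I\red(I\wedge T_0)\vee A\red\cdots\red(I\wedge T_{n+1})\vee A\red A .
\]
All the material added is plain, and the existing variables keep their guards. So the construction is conservative.
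\end{proof}

\subsection{Proofs for Phase III}

\begin{proof}[Proof of Lemma~\ref{lem:contr}]
Let the terms of the reduction be $X_0,\dots,X_N$, and put $\lambda_t(v)=\An{N-t}(\Or t(v))$. We construct $X_t[\lambda_t]\red X_{t+1}[\lambda_{t+1}]$ for each $t<N$.

Put $\mu(v)=\An{N-t-1}(\Or t(v))$. Then $\lambda_t=\mu\wedge\mu$, and Lemma~\ref{lem:merge}(a) gives $\mu(v)\vee\mu(v)\red\lambda_{t+1}(v)$. So it suffices to construct
\[
X_t[\mu\wedge\mu]\red X_{t+1}[\mu\vee\mu].
\]
Let the step be $C\{L\}\to C\{R\}$. Apply mix at the leaves of $C$ other than the hole, which takes one step per distinct leaf. We still need $L[\mu\wedge\mu]\red R[\mu\vee\mu]$.

For $\cD$, use $\wU$ at the leaves and then Lemma~\ref{lem:merge}(a):
\[
(U\vee U)[\mu\wedge\mu]\red U[\mu]\vee U[\mu]\red U[\mu\vee\mu].
\]
For $\cU$, use Lemma~\ref{lem:merge}(a) and then $\wD$ at the leaves:
\[
U[\mu\wedge\mu]\red U[\mu]\wedge U[\mu]\red(U\wedge U)[\mu\vee\mu].
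\]
For any other rule, use mix at the leaves and then the rule itself. Its side condition survives, because $\mu(v)\vee\mu(v)$ has the same value as $v$, and contains a variable only if $v$ is one.

Leaves are only copied in place and moved by linear steps, so the construction is conservative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
First obtain $X\red X[\pi]$ by $\rt$. Then apply $\pi$ to the whole given reduction. Its steps remain steps, and it remains to replace the instances of $\wU$ and $\wD$.

For any Boolean term $V$, the rules $\rt$, switch and $\rf$ give
\begin{equation}\label{eq:erase}
V\red V\wedge(0\vee1)\red(V\wedge0)\vee1\red1 .
\end{equation}
Next, for any Boolean term $U$, we have
\begin{equation}\label{eq:absorb}
U[\pi]\wedge1\red U[\pi].
\end{equation}
To see this, move the $1$ down one path of $U$, using
\begin{align*}
(U_1\al U_2)\wedge1&\red(U_1\wedge1)\al U_2,\\
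U_1^p\wedge1&\red U_1^p\wedge1^p\red(U_1\wedge1)^p .
\end{align*}
The length of the path is at most the size of $U$. At its end, $(v\wedge1)\wedge1\red v\wedge(1\wedge1)\red v\wedge1$ by~\eqref{eq:erase}.

An instance $U[\pi]\wedge V\to U[\pi]$ of $\wU$ is now replaced by~\eqref{eq:erase} and~\eqref{eq:absorb}. An instance of $\wD$ is replaced by
\begin{align*}
U[\pi]&\red U[\pi]\wedge(1\vee(V\wedge0))\red(U[\pi]\wedge1)\vee(V\wedge0)\\
&\red U[\pi]\vee(V\vee0)\red U[\pi]\vee V,
\end{align*}
using $\rt$, switch, \eqref{eq:absorb}, mix and $\rf$. In both cases $V$ stays under the same guards as before, so the construction is conservative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:units}]
By Lemma~\ref{lem:merge}(b), a step $\rt$ from $C\{U\}$ to $C\{U\wedge V\}$ can be replaced by the linear reduction
\[
C^\wedge\{V\}\wedge C\{U\}\red C\{U\wedge V\}.
\]
Here $\val C^\wedge\{V\}=1$, because $\val V=1$. Similarly, a step $\rf$ can be replaced by
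\[
C\{U\vee V\}\red C\{U\}\vee C^\vee\{V\},
\]
where $\val C^\vee\{V\}=0$.

Let $P$ be the conjunction of all the terms $C^\wedge\{V\}$, and let $Z$ be the disjunction of all the terms $C^\vee\{V\}$. Start from $P\wedge X$ and run the reductions in order. Each replaced step $\rt$ consumes its conjunct of $P$. After each replaced step $\rf$, a switch moves the new disjunct outside the remaining conjuncts. The result is $Y\vee Z$.

The profile of $C^\wedge\{V\}$ is contained in that of $C\{U\wedge V\}$, and linear steps preserve profiles. So the construction is conservative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $\nu\Phi$ be a local proof of $A$, possibly with cuts. Write $\Phi$ as a sequence of moves, and let $X_0,\dots,X_N$ be the terms of its formulae. Take a propositional variable $s_j$ for each bit. In what follows, ``provable'' means provable in $\QG$ by a proof constructible in polynomial time. We use the fact that $\QG$ can substitute a constant for a free variable in a proved formula, by $\forall$-right, $\forall$-left and cut.

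\emph{Defining the terms.} For each subterm $U$ of the $X_i$, we want a formula $Q_U(\vec s)$, which may also contain atoms, such that the following are provable:
\begin{align*}
Q_{w_j}&\leftrightarrow s_j,\qquad Q_{\tilde w_j}\leftrightarrow\neg s_j,\qquad Q_0\leftrightarrow0,\qquad Q_1\leftrightarrow1,\\
Q_{U\al V}&\leftrightarrow Q_U\al Q_V\qquad(\alpha\in\{\wedge,\vee\}),\\
Q_{U\ba V}&\leftrightarrow(\neg a\wedge Q_U)\vee(a\wedge Q_V),\\
Q_{U^{r_j}}&\leftrightarrow Q_U[1/s_j].
\end{align*}
For all other guards $p$, including the $l_j$, we require $Q_{U^p}\leftrightarrow Q_U$. For all other variables $v$, we require $Q_v\leftrightarrow0$.

We use the standard device of~\cite{SM73} for merging recursive calls. Number the terms $U_1,\dots,U_m$, subterms first. The equation for $U_i$ has right side $E_i(\vec s,b_1,b_2)$, where $E_i$ is quantifier-free and positive in $b_1,b_2$. Each $b_e$ stands for a call described by a pair $\tau_e$, consisting of the index of an earlier term and a vector of arguments. Unused calls are chosen arbitrarily.

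Let $t$ be a vector of variables coding an index, and put $\tau_0=(t,\vec s)$. Define $F_0=0$, and let $F_i(t,\vec s)$ be
\begin{multline*}
\exists b_0b_1b_2\,\Big[\big((t\ne i\wedge b_0)\vee(t=i\wedge E_i(\vec s,b_1,b_2))\big)\\
{}\wedge\forall\tau\,\Big(\bigvee_{e=0}^2(b_e\wedge\tau=\tau_e)\to F_{i-1}(\tau)\Big)\Big].
\end{multline*}
Since $F_{i-1}$ occurs only once, the size is polynomial. The formula $F_i(t,\vec s)$ is provably equivalent to
\begin{multline*}
\big(t\ne i\wedge F_{i-1}(t,\vec s)\big)\\
{}\vee\big(t=i\wedge E_i(\vec s,F_{i-1}(\tau_1),F_{i-1}(\tau_2))\big).
\end{multline*}
For one direction, instantiate $\tau$ with each $\tau_e$ and use positivity. For the other, distinguish the eight cases for the truth values of the $F_{i-1}(\tau_e)$, take these values as the $b_e$, and use substitution of equivalents. It follows that $F_m(k,\vec s)\leftrightarrow F_i(k,\vec s)$ is provable for $k\le i\le m$. So $Q_{U_k}=F_m(k,\vec s)$ satisfies the equations.

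\emph{The moves.} We show that $Q_{X_i}\to Q_{X_{i+1}}$ is provable.

If the move is an inference, then $X_i=C\{L\}$ and $X_{i+1}=C\{R\}$ for an instance $L\to R$ of the same rule on terms. (If the move occurs in an unused substitution, the two terms are equal.) As the rule is valid, $Q_L\to Q_R$ follows propositionally from the equations. We then prove $Q_{U\{L\}}\to Q_{U\{R\}}$ for each subterm $U$ of $C$ in turn, substituting $1$ for $s_j$ at a guard $r_j$.

The expansions~\eqref{eq:e1} and~\eqref{eq:e2} do not change the term. For~\eqref{eq:e3}, the two terms differ at the occurrences $y^S$ in $D$. One has the term of $F$ with the guards of $S$ applied at its root, and the other has the term of $F^S$. Let $\vec s^{\,S}$ be $\vec s$ with $1$ in place of each $s_j$ such that $r_j\in S$. These updates commute and are idempotent.

Go through the subformulae of $F$, treating the formula substituted for a variable before the occurrences of that variable. For each one, the equations prove that its term in $F^S$ at $\vec s$ is equivalent to its term in $F$ at $\vec s^{\,S}$. So the two terms at each occurrence $y^S$ are provably equivalent. The equivalence passes through $D$ and the surrounding context as in the case of an inference.

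Altogether, $Q_{X_0}\to Q_{X_N}$ is provable.

\emph{The endpoints.} Let $U$ be a subterm of $X_0$ or $X_N$. Its value is defined. If that value is a standard formula other than a unit, then it is a subformula of $A$, so it is small. Let $z(U)$ be the set of $j$ for which $(j,\{l_j\})$ is in the profile of $U$. Whenever $\val U\ne\unk$, we prove
\begin{equation}\label{eq:end}
\bigwedge_{j\in z(U)}\neg s_j\ \to\ (Q_U\leftrightarrow\val U),
\end{equation}
reading $w_j$ as $s_j$ and $\tilde w_j$ as $\neg s_j$. We proceed by induction on $U$. By regularity, $z(V)\subseteq z(U)$ for each immediate subterm $V$ of $U$.

Leaves are immediate. Binary connectives follow propositionally from the clauses of Definition~\ref{def:val}. If one argument has value $\unk$, then the other is an absorbing unit and determines the result by itself.

Let $U=V^{r_j}$. Regularity gives $j\notin z(V)$, so we can substitute $1$ for $s_j$ in~\eqref{eq:end} for $V$.

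Let $U=V^{l_j}$. The value changes only if $\val V$ is $w_j$ or $\tilde w_j$. In that case $(j,\emptyset)$ is in the profile of $V$, by induction on $V$. Hence $j\in z(U)$, and the hypothesis $\neg s_j$ justifies the change. Other guards change nothing.

Now substitute $0$ for all the $s_j$. By~\eqref{eq:end}, $Q_{X_0}(\vec0)$ and $Q_{X_N}(\vec0)\to A$ are provable. Hence $A$ is provable in $\QG$.

\emph{Guard-free proofs.} Here we need no $s_j$. Put $Q_v\leftrightarrow0$ for every variable and $Q_{U^p}\leftrightarrow Q_U$ for every guard. The equations are then extension axioms for fresh variables $Q_U$. The arguments for the moves and the endpoints use neither quantifiers nor substitution, so they give an $\EF$ proof of $A$. \qed

\end{document}
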